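\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumerate,mathtools,amssymb,mathrsfs}
\newcommand*{\A}{\mathbb{A}}
\newcommand*{\F}{\mathbb{F}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\NN}{\mathscr{N}}
\newcommand*{\PF}{\mathfrak{P}_F}
\newcommand*{\mm}{\mathfrak{m}}
\newcommand*{\pp}{\mathfrak{p}}
\newcommand*{\LL}{\mathcal{L}}
\newcommand*{\ee}{\mathrm{e}}
\newcommand*{\ic}{\mathrm{i}}
\newcommand*{\one}{\mathbf{1}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\GL}{\mathrm{GL}}
\newcommand*{\Sp}{\mathrm{Sp}}
\newcommand*{\GSp}{\mathrm{GSp}}
\newcommand*{\SO}{\mathrm{SO}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\renewcommand*{\leq}{\leqslant}
\renewcommand*{\geq}{\geqslant}
\newtheorem{theorem}{Theorem}
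\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Non-vanishing and signs of Hecke eigenvalues]{Sharper error terms for the non-vanishing and the signs of Hecke eigenvalues of Siegel cusp forms of genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Royer, Sengupta and Wu proved that the non-zero Hecke eigenvalues of a Siegel eigenform of genus $2$ and level $1$ outside the Maass space have a density and are equally divided between the two signs. We raise the saving in the count of each sign from $(\log x)^{0.0205\dots}$ to $(\log x)^{0.1260\dots}$. We show that the new exponent is the exact limit of the prime number theorems for the spinor and standard $L$-functions and their convolutions. For the number of non-zero eigenvalues we save $(\log x)^{1/4-\eps}$, and the recent zero-free half-planes for Dedekind zeta functions turn this into a power of $x$. We also extend the equidistribution of signs to every level.
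\end{abstract}

\maketitle

\section{Introduction}

Let $H_k^*$ be the set of cuspidal Hecke eigenforms of weight $k$ for $\Sp_4(\Z)$ that are not Saito--Kurokawa lifts, and let $F\in H_k^*$. The normalized eigenvalues $\lambda_F(n)$ form a real multiplicative function, described at each prime $p$ by
\begin{equation}\label{local}
\sum_{\nu\geq0}\lambda_F(p^\nu)X^\nu=\frac{1-p^{-1}X^2}{(1-t_pX+X^2)(1-t'_pX+X^2)}.
\end{equation}
By Weissauer's theorem \cite{We05}, the numbers $t_p$ and $t'_p$ lie in $[-2,2]$. The $p$-th coefficients of the spinor and of the standard $L$-function of $F$ are
\begin{equation}\label{uv}
u_p\coloneqq t_p+t'_p=\lambda_F(p),\qquad v_p\coloneqq 1+t_pt'_p.
\end{equation}

Write $\NN_F^*(x)$, $\NN_F^+(x)$ and $\NN_F^-(x)$ for the number of $n\leq x$ such that $\lambda_F(n)$ is respectively non-zero, positive and negative. Put
\[
g_F(n)\coloneqq\sgn\lambda_F(n)\in\{-1,0,1\},\qquad
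\rho_F\coloneqq\prod_p\Big(1-\frac1p\Big)\sum_{\nu\geq0}\frac{\abs{g_F(p^\nu)}}{p^\nu}.
\]
Matom\"aki and Radziwi\l\l{} \cite{MR} studied the analogous quantities for elliptic modular forms through mean values of multiplicative functions. Following their approach, Royer, Sengupta and Wu \cite[Theorem 1]{RSW} proved that $\rho_F>0$ and that
\begin{equation}\label{old}
\NN_F^*(x)=\rho_Fx+O\Big(\frac{x}{(\log x)^{\delta}}\Big),\qquad
\NN_F^\pm(x)=\tfrac12\rho_Fx+O\Big(\frac{x}{(\log x)^{0.0205\dots}}\Big)
\end{equation}
for every $\delta<\frac1{10}$. The second exponent is one sixteenth of the constant $0.32867\dots$ of Hall and Tenenbaum \cite{HT}, and we know of no improvement of it in the literature. The first comes from the bound of Kowalski and Saha \cite[Appendix]{RSW} for the set
\[
\PF\coloneqq\{p\colon\lambda_F(p)=0\}.
\]
Kumar, Kumari and Weiss \cite{KKW} have since sharpened that bound. Their result allows any $\delta<d/(7d+1)$, where $d$ is the degree of the part of the Hecke field fixed by inner twists. Under the generalized Riemann hypothesis they bound the number of $p\leq x$ in $\PF$ by $x^{1-d/(10d+1)}$.

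For $\frac12\leq B<1$, let $Z(B)$ be the assertion that no Dedekind zeta function vanishes in the half-plane $\re s>B$. Our main result improves both formulas in \eqref{old}.

\begin{theorem}\label{thm1}
Let $F\in H_k^*$ and $x\geq2$.
\begin{enumerate}[(i)]
\item For every $\delta<\frac14$ we have
\begin{equation}\label{nvlog}
\NN_F^*(x)=\rho_Fx+O_{F,\delta}\Big(\frac{x}{(\log x)^\delta}\Big).
\end{equation}
If $Z(B)$ holds, then for every $\eps>0$ we have
\begin{equation}\label{nvpower}
\NN_F^*(x)=\rho_Fx+O_{F,B,\eps}\big(x^{(3+B)/4+\eps}\big).
\end{equation}
\item Without any hypothesis, we have
\begin{equation}\label{signs}
\NN_F^\pm(x)=\tfrac12\rho_Fx+O_F\Big(\frac{x}{(\log x)^\theta}\Big),
\qquad\theta\coloneqq\frac{21-6\sqrt6}{50}=0.12606\dots.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The main theorem of Liu \cite{Liu1}, which builds on work of OpenAI \cite{OAI} and of Cureton and Thorner, is $Z(B)$ with $B=0.87488\ldots<\frac78$. With it, \eqref{nvpower} gives
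\[
\NN_F^*(x)=\rho_Fx+O_F\big(x^{31/32}\big).
\]
Proofs of $Z(\frac12)$ have also been announced (see \cite[Theorem 1.1]{Liu2} and the references there), and this gives the error term $O(x^{7/8+\eps})$. These are recent preprints that we have not checked, which is why $B$ is kept as a parameter. They play no role in \eqref{nvlog}, in \eqref{signs} or in the two theorems below.
\end{remark}

\begin{remark}
The proof shows that each sign of $\lambda_F(p)$ occurs on a set of primes of lower density at least $\theta/2=0.0630\dots$, against $\frac1{32}$ in \cite[Lemma 3]{RSW}. It uses only multiplicativity and the values at primes. Theorem \ref{thm1} therefore also holds for the coefficients of the spinor zeta function, with the corresponding constant $\rho_F$.
\end{remark}

In higher level, $\lambda_F(p)$ may vanish for a positive proportion of the primes, as Kowalski and Saha point out. The signs are nevertheless equidistributed among the non-zero values. In the next statement $\lambda_F(n)$ is defined by \eqref{local} for $(n,N)=1$, and only these $n$ are counted.

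\begin{theorem}\label{thm2}
Let $F$ be a holomorphic Siegel cusp form of genus $2$, level $N\geq 1$ and weight $(k_1,k_2)$ with $k_1\geq k_2\geq3$. Suppose that $F$ generates an irreducible cuspidal representation of $\GSp_4(\A)$ which has trivial central character and is not CAP. Then $\NN_F^*(x)\sim C_Fx(\log x)^{\kappa-1}$ for some $C_F>0$ and some rational $\kappa\in[\frac1{16},1]$. Moreover, for every $\vartheta\in(0,\frac1{16})$,
\[
\NN_F^\pm(x)=\tfrac12\NN_F^*(x)\Big\{1+O_{F,\vartheta}\Big(\frac1{(\log x)^\vartheta}\Big)\Big\}.
\]
\end{theorem}

The formula for $\NN_F^*(x)$ here is an application of Serre's work \cite[\S6]{Se}. The new assertion is the one about signs.

We return to level $1$. Let $\mm$ be the linear form on polynomials $f(u,v)$ of degree at most $2$ defined by
\[
\mm(1)=\mm(u^2)=\mm(v^2)=1,\qquad\mm(u)=\mm(v)=\mm(uv)=0.
\]
The analytic information on $F$ behind \eqref{signs} is the estimate
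\begin{equation}\label{pnt}
\sum_{p\leq x}f(u_p,v_p)\log p=\mm(f)x+O\big(x\ee^{-c\sqrt{\log x}}\big),
\end{equation}
valid for these $f$ with some $c>0$. The exponent $\theta$ is the best that this information can give, even if all odd moments are added to it.

\begin{theorem}\label{thm3}
There are numbers $t_p,t'_p\in[-2,2]$ with the following properties, where $u_p$ and $v_p$ are defined by \eqref{uv}.
\begin{enumerate}[(i)]
\item No $u_p$ vanishes. The estimate \eqref{pnt} holds for every $f$ of degree at most $2$, and also, with main term zero, for every polynomial $f$ that is odd in $u$.
\item If $\lambda$ is the multiplicative function defined by \eqref{local}, then $\sum_{n\leq x}\sgn\lambda(n)$ is not $o(x/(\log x)^\theta)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The sequence in Theorem \ref{thm3} is artificial, and we do not expect $\theta$ to be the true exponent for an eigenform. Suppose that \eqref{pnt} held for all polynomials, with $\mm$ the Sato--Tate measure of $\mathrm{USp}(4)$. Then Proposition \ref{transfer} below and polynomial approximation would give $\NN_F^+(x)-\NN_F^-(x)\ll x/(\log x)^{1-\eps}$. We have not been able to prove this.
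\end{remark}

Part (i) of Theorem \ref{thm1} rests on the remark that an element of $\GSp_4(\F_\ell)$ of trace zero has at least $\ell+1$ fixed points in the projective space of the five-dimensional representation. This lets us work in fields of degree $O(\ell^4)$. Passing to a subfield of small degree is an idea of Serre \cite{Se} and of Murty, Murty and Saradha \cite{MMS}, also used in \cite{KKW}.

For part (ii) we find the optimal quadratic minorant in $(u,v)$ of the indicator function of $u>0$. We insert it directly into Hal\'asz's method, so that the Hall--Tenenbaum factor is not lost. Polynomial minorants in Hecke eigenvalues go back at least to Rankin \cite{Ra}, and Saha \cite{Sa} has used the $L$-functions of Siegel eigenforms to bound densities of primes with large eigenvalue.

\section{The primes at which $\lambda_F(p)$ vanishes}

In this section we prove the following estimates.

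\begin{proposition}\label{vanish}
Let $F\in H_k^*$. For $x\geq16$ we have
\begin{equation}\label{vlog}
\sum_{p\leq x,\ p\in\PF}\frac{\log p}{p}\ll_F(\log x)^{3/4}\log\log x.
\end{equation}
If $Z(B)$ holds, we also have
\begin{equation}\label{vpower}
\#\{p\leq x\colon p\in\PF\}\ll_{F,B}\frac{x^{(3+B)/4}}{(\log x)^{3/4}}.
\end{equation}
\end{proposition}

We first recall the Galois-theoretic input. Write $\sigma_p$ for a Frobenius element at $p$.

\begin{lemma}\label{galois}
There is a number field $E$ with the following property. For every sufficiently large prime $\ell$ that splits completely in $E$, there is a representation
\[
\bar\rho_\ell\colon\Gal(\bar\Q/\Q)\to\GSp_4(\F_\ell),
\]
unramified at all primes $p\neq\ell$, whose image contains $\Sp_4(\F_\ell)$ and such that $\Tr\bar\rho_\ell(\sigma_p)=0$ for all $p\in\PF$ with $p\neq\ell$.
\end{lemma}

These are the reductions of the representations of Weissauer \cite{We05}. The assertion on the image is the one used in \cite[Appendix]{RSW}, where it is drawn from Dieulefait \cite{Di}. It also follows from \cite[Theorems 1.1 and 1.2]{Ws}, which apply because the transfer of $F$ to $\GL_4$ is cuspidal \cite{PSS} and is neither an automorphic induction nor a symmetric cube. Indeed, an induction would be ramified at some prime, and the Hodge--Tate weights $0,k-2,k-1,2k-3$ are not in arithmetic progression since $k>3$.

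Let $\ell$ be odd and let $\mu$ be the similitude character of $\GSp_4(\F_\ell)$. We have $\wedge^2\F_\ell^4\otimes\mu^{-1}=\one\oplus V$, where $V$ is a non-degenerate quadratic space of dimension $5$. This gives the classical isomorphism $\mathrm{PGSp}_4(\F_\ell)\simeq\SO(V)$, under which the image of $\Sp_4(\F_\ell)$ has index $2$.

\begin{lemma}\label{fixed}
The group $\Sp_4(\F_\ell)$ has at most six orbits on the set $\mathbb P(V)$ of lines in $V$. Every $\gamma\in\GSp_4(\F_\ell)$ of trace zero fixes at least $\ell+1$ points of $\mathbb P(V)$.
\end{lemma}

\begin{proof}
By Witt's theorem, $\mathrm O(V)=\{\pm1\}\times\SO(V)$ has three orbits on $\mathbb P(V)$. So has $\SO(V)$, and a subgroup of index $2$ has at most six.

Let $\alpha,\beta,\mu/\alpha,\mu/\beta$ be the eigenvalues of $\gamma$, where $\mu=\mu(\gamma)$. Its image $A\in\SO(V)$ has eigenvalues $1$, $(\alpha/\beta)^{\pm1}$ and $(\alpha\beta/\mu)^{\pm1}$. Since
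\[
0=\Tr\gamma=(\alpha+\beta)\Big(1+\frac{\mu}{\alpha\beta}\Big),
\]
the generalized eigenspace $V'$ of $A$ for the eigenvalue $-1$ has dimension $2$ or $4$. It is orthogonal to the other generalized eigenspaces, so it is non-degenerate. On $V'$ the operator $(A+1)(A-1)^{-1}$ is defined and skew-adjoint, hence has even rank. Its kernel $\ker(A+1)$ is therefore of even dimension. As this kernel is not zero, it contains a plane, whose $\ell+1$ lines are fixed by $A$.
\end{proof}

The next lemma is standard. We include the proof because uniformity in the field is essential.

\begin{lemma}\label{ideals}
Let $K$ be a number field of degree $n$ and discriminant $d_K$, and put $\LL=n+\log\abs{d_K}$. For $x\geq3$ we have
\[
\sum_{N\pp\leq x}\frac{\log N\pp}{N\pp}\ll\log x+\LL.
\]
If $\zeta_K(s)\neq0$ for $\re s>B$, where $\frac12\leq B<1$, then
\[
\#\{\pp\colon N\pp\leq x\}\ll\frac{x+x^B\LL}{\log x}.
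\]
The implied constants are absolute.
\end{lemma}

\begin{proof}
Let $\varrho$ run over the non-trivial zeros of $\zeta_K$. For $1<\sigma\leq2$, the Hadamard factorization \cite[\S5]{LO} gives
\[
-\frac{\zeta_K'}{\zeta_K}(\sigma)=\frac1{\sigma-1}-\sum_\varrho\re\frac1{\sigma-\varrho}+O(\LL)\leq\frac1{\sigma-1}+O(\LL).
\]
The choice $\sigma=1+1/\log x$ proves the first bound.

Fix a smooth function $\phi\geq0$, supported in $[\frac14,2]$ and equal to $1$ on $[\frac12,1]$, with Mellin transform $\tilde\phi$. The functional equation shows that $(\zeta_K'/\zeta_K)(-\frac12+\ic\tau)\ll\LL\log(\abs\tau+2)$, and that $\zeta_K$ vanishes to order at most $n$ at $0$. Mellin inversion and a shift to the line $\re s=-\frac12$ thus give, for $y\geq2$,
\[
\sum_{\mathfrak a}\Lambda_K(\mathfrak a)\phi\Big(\frac{N\mathfrak a}{y}\Big)=\tilde\phi(1)y-\sum_\varrho\tilde\phi(\varrho)y^\varrho+O(\LL).
\]
There are $O(\LL\log(\abs\tau+2))$ zeros with ordinate in $[\tau-1,\tau+1]$, by \cite[Lemma 5.4]{LO}. Since $\tilde\phi$ decays rapidly, the sum over zeros is $O(y^B\LL)$. Hence there are $O((y+y^B\LL)/\log y)$ prime ideals with $y/2<N\pp\leq y$. It remains to sum over $y=x/2^j\geq2$.
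\end{proof}

\begin{proof}[Proof of Proposition \ref{vanish}]
We may assume that $x$ is large. Take $\ell$ as in Lemma \ref{galois} and let $\Gal(\bar\Q/\Q)$ act on $\mathbb P(V)$ through $\bar\rho_\ell$. By Lemma \ref{fixed} there are $r\leq6$ orbits. Choose a point in each, and let $K_1,\dots,K_r$ be the fixed fields of their stabilizers.

Each $K_i$ has degree $n_i\leq\#\mathbb P(V)\leq2\ell^4$ and is unramified at all $p\neq\ell$. At a prime above $\ell$ with ramification index $e$, the exponent of the different is at most $e-1+e\operatorname{ord}_\ell(e)$. Therefore
\[
n_i+\log\abs{d_{K_i}}\leq n_i(1+\log\ell+\log n_i)\ll\ell^4\log\ell.
\]
For $p\neq\ell$, the number of fixed points of $\sigma_p$ on $\mathbb P(V)$ is the total number of prime ideals of norm $p$ in $K_1,\dots,K_r$. If $p\in\PF$, this number is at least $\ell+1$ by Lemma \ref{fixed}. Lemma \ref{ideals} now yields
\[
\sum_{p\leq x,\ p\in\PF}\frac{\log p}{p}\ll\frac{\log x}{\ell}+\ell^3\log\ell
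\]
and, under $Z(B)$,
\[
\#\{p\leq x\colon p\in\PF\}\ll\frac{x}{\ell\log x}+\frac{x^B\ell^3\log\ell}{\log x}.
\]
By the Chebotarev theorem, every interval $[y,2y]$ with $y$ large contains an admissible $\ell$. We take $y=(\log x)^{1/4}$ to obtain \eqref{vlog}, and $y=(x^{1-B}/\log x)^{1/4}$ to obtain \eqref{vpower}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

We begin by quoting two results. The first is Montgomery's form of Hal\'asz's theorem; see \cite[\S III.4.3]{Te}.

\begin{lemma}\label{halasz}
Let $g$ be multiplicative with $\abs{g(n)}\leq1$, and let $G(s)=\sum_{n\geq1}g(n)n^{-s}$. For $\alpha>0$ put
\[
H(\alpha)^2=\sum_{j\in\Z}\frac1{1+j^2}\max_{\abs{\tau-j}\leq1/2}\abs{G(1+\alpha+\ic\tau)}^2.
\]
Then, for $x\geq16$,
\[
\sum_{n\leq x}g(n)\ll\frac{x}{\log x}\int_{1/\log x}^1H(\alpha)\,\frac{\mathrm d\alpha}{\alpha}.
\]
\end{lemma}

The second is a special case of the prime number theorem for Rankin--Selberg $L$-functions; see \cite{LY} and \cite[Theorem 3]{WY}.

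\begin{lemma}\label{rs}
Let $\pi$ and $\pi'$ be self-dual unitary cuspidal representations of $\GL_n(\A)$ and $\GL_{n'}(\A)$ over $\Q$, tempered at all but finitely many primes. Let $a_\pi(p)$ and $a_{\pi'}(p)$ be the $p$-th coefficients of their $L$-functions. For some $c>0$ we have
\[
\sum_{p\leq x}a_\pi(p)a_{\pi'}(p)\log p=\one_{\pi\simeq\pi'}\,x+O_{\pi,\pi'}\big(x\ee^{-c\sqrt{\log x}}\big).
\]
\end{lemma}

Pitale, Saha and Schmidt \cite[\S5.1]{PSS} proved that every $F\in H_k^*$ transfers to self-dual cuspidal representations $\Pi_4$ of $\GL_4(\A)$ and $\Pi_5$ of $\GL_5(\A)$, with $a_{\Pi_4}(p)=u_p$ and $a_{\Pi_5}(p)=v_p$. Applying Lemma \ref{rs} to all pairs taken from $\{\one,\Pi_4,\Pi_5\}$, we obtain \eqref{pnt} for every $f$ of degree at most $2$.

We next construct the minorant. Put
\[
U\coloneqq2+\tfrac13\sqrt6=2.8164\dots,\qquad W\coloneqq2U-3=2.6329\dots,
\]
and $M\coloneqq U+2W=8.0824\dots$. Direct computation gives
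\begin{equation}\label{relations}
U^2=1+W^2=\theta^{-1},\qquad M=2U+\sqrt6,\qquad3W-1=\sqrt6\,U.
\end{equation}

\begin{lemma}\label{minorant}
The polynomial
\[
R(u,v)\coloneqq\frac{\frac12UM\,u(v+3+2u)-(1+Uu+Wv)^2}{2\sqrt6\,U^3}
\]
satisfies $\mm(R)=\theta/2$. Moreover $R(u,v)\leq\one_{u>0}$ whenever $v+3\geq2\abs u$.
\end{lemma}

\begin{proof}
By \eqref{relations}, the value of $\mm$ on the numerator is
\[
UM-(1+U^2+W^2)=\sqrt6\,U.
\]
Hence $\mm(R)=1/(2U^2)=\theta/2$.

If $u\leq0$, then $u(v+3+2u)\leq0$, so that $R(u,v)\leq0$. Suppose that $u>0$ and put $z=v+3-2u\geq0$. Then
\[
v+3+2u=4u+z,\qquad1+Uu+Wv=Mu-\sqrt6\,U+Wz.
\]
Expanding and using $M-2U=\sqrt6$, we find
\[
2\sqrt6\,U^3(1-R)=\sqrt6\,M(u-U)^2+W^2z^2+z\big\{(2W-\tfrac12U)Mu-2\sqrt6\,UW\big\}.
\]
We have $(2W-\frac12U)M>31$ and $2\sqrt6\,UW<37$. So if $u\geq\frac65$, every term on the right is non-negative. If $0<u<\frac65$, the first term exceeds $\sqrt6\,M(U-\frac65)^2>51$, and the sum of the others is at least
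\[
W^2z^2-2\sqrt6\,UWz\geq-6U^2>-48.
\]
In both cases $R\leq1$.
\end{proof}

The following proposition passes from primes to integers with no loss in the exponent. It does so by using minorants for the two signs simultaneously.

\begin{proposition}\label{transfer}
Let $g$ be a multiplicative function with values in $\{-1,0,1\}$, and let $0<\vartheta<\kappa\leq1$. Suppose that
\[
\sum_{p\leq x}\frac{\abs{g(p)}}{p}=\kappa\log\log x+O(1).
\]
Suppose also that there are bounded real sequences $r^\pm(p)\leq\one_{g(p)=\pm1}$ and a constant $c\in(0,1]$ such that
\[
\sum_{p\leq x}r^\pm(p)\log p=\tfrac12\vartheta x+O\big(x\ee^{-c\sqrt{\log x}}\big).
\]
Then $\sum_{n\leq x}g(n)\ll x(\log x)^{\kappa-1-\vartheta}$ for $x\geq2$.
\end{proposition}

\begin{proof}
Let $s=1+\alpha+\ic\tau$ with $0<\alpha\leq1$. Write $c_p=\cos(\tau\log p)$ and $b(p)=r^+(p)-r^-(p)$. Since $1\pm c_p\geq0$, we have
\begin{equation}\label{pointwise}
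\begin{aligned}
\abs{g(p)}-g(p)c_p&=\one_{g(p)=1}(1-c_p)+\one_{g(p)=-1}(1+c_p)\\
&\geq r^+(p)+r^-(p)-b(p)c_p.
\end{aligned}
\end{equation}
By partial summation, the hypotheses give
\begin{equation}\label{even}
\sum_p\frac{\abs{g(p)}-r^+(p)-r^-(p)}{p^{1+\alpha}}=(\kappa-\vartheta)\log\frac1\alpha+O(1).
\end{equation}

Put $T=\abs\tau+16$ and define $y$ by $c\sqrt{\log y}=\log T$. The main terms for $r^+$ and $r^-$ cancel, so $\sum_{p\leq t}b(p)\log p\ll t\ee^{-c\sqrt{\log t}}$. Hence
\[
\sum_{p>y}\frac{b(p)}{p^s}\ll1+T\int_y^\infty\frac{\ee^{-c\sqrt{\log t}}}{t\log t}\,\mathrm dt\ll1.
\]
As $b$ is bounded, the primes $p\leq y$ contribute $O(\log\log T)$. Combining this with \eqref{pointwise} and \eqref{even}, we get
\[
\re\sum_p\frac{g(p)}{p^s}\leq(\kappa-\vartheta)\log\frac1\alpha+O(\log\log T),
\]
uniformly in $\alpha$ and $\tau$.

The Euler factor of $G(s)$ at $p$ has modulus at most $\exp\{\re(g(p)p^{-s})+O(p^{-2})\}$. Thus $G(s)\ll\alpha^{\vartheta-\kappa}(\log T)^{O(1)}$, and so $H(\alpha)\ll\alpha^{\vartheta-\kappa}$. Since $\kappa>\vartheta$, the integral in Lemma \ref{halasz} is $O((\log x)^{\kappa-\vartheta})$.
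\end{proof}

We can now prove part (i) of Theorem \ref{thm1}. Write $\abs{g_F}=1*h$. The function $h$ is multiplicative, with $\abs{h(p^\nu)}\leq1$ and $h(p)=-\one_{p\in\PF}$.

Let $0<\delta<\frac14$. By \eqref{vlog}, for $j\geq1$ the primes with $2^j<\log p\leq2^{j+1}$ contribute $O(j2^{j(\delta-1/4)})$ to the series $\sum_{p\in\PF}(\log p)^\delta/p$. This series therefore converges. Since $1+\log mn\leq(1+\log m)(1+\log n)$, it follows that
\[
\sum_{n\geq1}\frac{\abs{h(n)}(1+\log n)^\delta}{n}\leq\prod_p\Big(1+\sum_{\nu\geq1}\frac{\abs{h(p^\nu)}(1+\nu\log p)^\delta}{p^\nu}\Big)<\infty.
\]
In particular $\sum_nh(n)/n$ converges absolutely, and its Euler product is $\rho_F$. From $\NN_F^*(x)=\sum_nh(n)\lfloor x/n\rfloor$ we obtain
\begin{equation}\label{conv}
\abs{\NN_F^*(x)-\rho_Fx}\leq\sum_{n\geq1}\abs{h(n)}\min(1,x/n).
\end{equation}
The function $t/(1+\log t)^\delta$ increases on $[1,\infty)$, so for all $n\geq1$
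\[
\min(1,x/n)\leq\frac xn\Big(\frac{1+\log n}{1+\log x}\Big)^\delta.
\]
Inserting this in \eqref{conv} proves \eqref{nvlog}.

Assume $Z(B)$ and let $(3+B)/4<\sigma\leq1$. By \eqref{vpower} the series $\sum_{p\in\PF}p^{-\sigma}$ converges. As $\sigma>\frac12$, so does $\sum_n\abs{h(n)}n^{-\sigma}$. The inequality $\min(1,x/n)\leq(x/n)^\sigma$ in \eqref{conv} then proves \eqref{nvpower}.

For part (ii), observe that
\[
v_p+3\pm2u_p=(2\pm t_p)(2\pm t'_p)\geq0.
\]
By Lemma \ref{minorant}, the bounded sequences $r^\pm(p)\coloneqq R(\pm u_p,v_p)$ satisfy $r^\pm(p)\leq\one_{g_F(p)=\pm1}$. The form $\mm$ is invariant under $u\mapsto-u$, so \eqref{pnt} gives
\[
\sum_{p\leq x}r^\pm(p)\log p=\tfrac12\theta x+O_F\big(x\ee^{-c\sqrt{\log x}}\big).
\]
Since $\sum_{p\in\PF}1/p$ converges, Proposition \ref{transfer} applies with $\kappa=1$ and $\vartheta=\theta$. It yields $\sum_{n\leq x}g_F(n)\ll_Fx/(\log x)^\theta$. Finally
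\begin{equation}\label{split}
\NN_F^\pm(x)=\tfrac12\NN_F^*(x)\pm\tfrac12\sum_{n\leq x}g_F(n),
\end{equation}
and \eqref{signs} follows from \eqref{nvlog} with $\delta=\theta<\frac14$. \qed

\section{Proof of Theorem \ref{thm2}}

Set $g_F(n)=0$ if $(n,N)>1$, and $u_p=0$ if $p\mid N$. We use two known facts.
\begin{enumerate}[(a)]
\item By \cite[Theorem I]{We05}, we have $t_p,t'_p\in[-2,2]$ for $p\nmid N$. Moreover, for each prime $\ell$ there is a four-dimensional representation of $\Gal(\bar\Q/\Q)$ over a finite extension of $\Q_\ell$ which, at every $p\nmid\ell N$, is unramified with Frobenius trace $p^{(k_1+k_2-3)/2}u_p$.
\item By \cite{We08} and \cite{AS}, the representation generated by $F$ has a weak transfer to $\GL_4(\A)$. This transfer is either cuspidal and self-dual, or an isobaric sum of two self-dual cuspidal representations of $\GL_2(\A)$.
\end{enumerate}
From these facts and Lemma \ref{rs}, there is an integer $m\geq1$ such that
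\begin{equation}\label{moments}
\sum_{p\leq x}u_p\log p\ll x\ee^{-c\sqrt{\log x}},\qquad
\sum_{p\leq x}u_p^2\log p=mx+O\big(x\ee^{-c\sqrt{\log x}}\big).
\end{equation}

We count the zeros of $u_p$ as in \cite[\S6]{Se}. Fix $\ell$ and let $\Gamma$ be the image of the representation in (a). It is a compact $\ell$-adic Lie group. Let $\Gamma^0$ be its intersection with the identity component of its Zariski closure, and let $\kappa$ be the proportion of cosets of $\Gamma^0$ on which the trace is not identically zero.

Every open subgroup of $\Gamma^0$ is Zariski dense in that identity component. On the cosets just described, the zeros of the trace therefore form a closed, conjugation-invariant analytic set with empty interior, which has smaller dimension than $\Gamma$. By \cite[Th\'eor\`eme 10]{Se}, it contains $\sigma_p$ for only $O(x/(\log x)^{1+\eta})$ primes $p\leq x$, for some $\eta>0$. The Chebotarev theorem for $\Gamma/\Gamma^0$ now gives
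\begin{equation}\label{kappa}
\sum_{p\leq x}\abs{g_F(p)}\log p=\kappa x+O\Big(\frac{x}{(\log x)^\eta}\Big).
\end{equation}
Since $u_p^2\leq16\abs{g_F(p)}$, comparison with \eqref{moments} shows that $\kappa\geq\frac1{16}$. Partial summation in \eqref{kappa} shows that $\sum_{p\leq x}\abs{g_F(p)}/p-\kappa\log\log x$ has a finite limit. Wirsing's theorem \cite{Wi} then yields\[
\NN_F^*(x)\sim c_\kappa\frac{x}{\log x}\prod_{p\leq x}\sum_{\nu\geq0}\frac{\abs{g_F(p^\nu)}}{p^\nu}\sim C_Fx(\log x)^{\kappa-1}
\]
with positive constants $c_\kappa$ and $C_F$.

For $\abs u\leq4$ we have $u(u\pm4)\leq32\cdot\one_{\pm u>0}$. So if $0<\vartheta<\frac1{16}$, the sequences
\[
r^\pm(p)\coloneqq\frac{\vartheta}{2m}\,u_p(u_p\pm4)
\]
satisfy $r^\pm(p)\leq\one_{g_F(p)=\pm1}$. By \eqref{moments} they have mean $\vartheta/2$, with the error term required in Proposition \ref{transfer}. As $\vartheta<\kappa$, we obtain
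\[
\sum_{n\leq x}g_F(n)\ll x(\log x)^{\kappa-1-\vartheta}\ll\frac{\NN_F^*(x)}{(\log x)^\vartheta}.
\]
The theorem follows from \eqref{split}. \qed

\section{Proof of Theorem \ref{thm3}}

Let $p_j$ be the $j$-th prime. Distribute the primes $p_j$ with $\lfloor j\theta\rfloor>\lfloor(j-1)\theta\rfloor$ alternately into two sets $\mathcal P_+$ and $\mathcal P_-$, and let $\mathcal P_0$ consist of the remaining primes. Then $2\in\mathcal P_0$. Up to $O(1)$, the counting functions of $\mathcal P_\pm$ and $\mathcal P_0$ are $\frac12\theta\pi(x)$ and $(1-\theta)\pi(x)$. With $w=\sqrt{1+1/W}<\frac65$, define
\[
(t_p,t'_p)=\begin{cases}\pm(2,\,U-2)&\text{if }p\in\mathcal P_\pm,\\(w+1/p,\,-w)&\text{if }p\in\mathcal P_0.\end{cases}
\]
These numbers lie in $[-2,2]$. On $\mathcal P_\pm$ we have $(u_p,v_p)=(\pm U,W)$. On $\mathcal P_0$ we have $u_p=1/p>0$ and $v_p=-1/W+O(1/p)$.

By the prime number theorem, \eqref{pnt} holds for every polynomial $f$ with $\mm(f)$ replaced by
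\[
\tfrac12\theta\{f(U,W)+f(-U,W)\}+(1-\theta)f(0,-1/W).
\]
This vanishes when $f$ is odd in $u$. By \eqref{relations} we have $\theta=1/U^2$ and $1-\theta=W^2/U^2$, so for $f=1,\,v,\,u^2,\,v^2$ it takes the values $1,\,0,\,1,\,1$. This proves (i).

Let $g=\sgn\lambda$ and $G(\sigma)=\sum_ng(n)n^{-\sigma}$ for $1<\sigma\leq2$. We have $g(p)=-1$ on $\mathcal P_-$ and $g(p)=1$ at all other primes, so
\[
\sum_p\frac{g(p)}{p^\sigma}=(1-\theta)\log\frac1{\sigma-1}+O(1).
\]
For $p\geq3$, the Euler factor of $G(\sigma)$ is at least $1-1/(p-1)\geq\frac12$. For $p=2$ it is at least $1$, because $g(2)=1$. Hence $G(\sigma)\gg(\sigma-1)^{\theta-1}$.

If we had $\sum_{n\leq x}g(n)=o(x/(\log x)^\theta)$, partial summation would give $G(\sigma)=o((\sigma-1)^{\theta-1})$ as $\sigma\to1^+$. This contradiction proves (ii). \qed

\end{document}
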